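\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Volume of shrinking Ricci solitons]{A Busemann function and the volume of shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Munteanu and Wang that a complete noncompact shrinking gradient Ricci soliton has at least linear volume growth. A Busemann function normalized by the potential satisfies $\Delta_f\beta\geq-\frac12\beta$, and one integration by parts turns this into the volume estimate, with explicit constants. The proof uses no Sobolev or logarithmic Sobolev inequality, and does not need to know beforehand that the volume is infinite. It also applies to each end separately.
\end{abstract}

\maketitle

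\section{Introduction}

In \cite{MW1}, Munteanu and Wang studied the weighted Laplacian and its applications to Ricci solitons. Their principal result on shrinking solitons, Theorem 1.6 there, stated in precise form as Theorem 6.1, is that the volume must grow at least linearly. The purpose of this paper is to prove that theorem by a direct comparison argument.

Let us fix the notation. All manifolds are connected. On a smooth metric measure space $(M^n,g,e^{-f}dv)$, the weighted Laplacian and the Bakry-\'Emery curvature are
\begin{equation*}
\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle
\quad\text{and}\quad Ric_f=Ric+Hess(f).
\end{equation*}
We write $V$ and $V_f$ for the volumes with respect to $dv$ and $e^{-f}dv$, and omit $dv$ from integrals. A complete $(M,g,f)$ with $Ric_f=\frac12g$ is called a shrinking gradient Ricci soliton. By taking the trace and by Hamilton's identity \cite{H}, its scalar curvature $S$ satisfies
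\begin{equation}\label{sol}
S+\Delta f=\frac n2\quad\text{and}\quad S+|\nabla f|^2=f,
\end{equation}
where the second equation fixes the additive constant in $f$. Chen \cite{Ch} proved that $S\geq0$. Hence every such soliton satisfies
\begin{equation}\label{C}
Ric_f\geq\frac12g\quad\text{and}\quad|\nabla f|^2\leq f.
\end{equation}
As in \cite{MW1}, Perelman's invariant $\mu_0$ is defined by $V_f(M)=(4\pi)^{\frac n2}e^{-\mu_0}$.

We prove the theorem of Munteanu and Wang in the following form.

\begin{theorem}\label{Volume}
Let $(M^n,g,f)$ be a complete noncompact shrinking gradient Ricci soliton and $p$ a minimum point of $f$. Then
\begin{equation*}
V(B_p(r))\geq(4\pi)^{\frac{n-1}2}e^{-\mu_0}\,(r-7n)
\end{equation*}
for all $r>0$. In particular, $V(B_p(r))\geq C\,r$ for all $r\geq14n$, where $C=\frac12(4\pi)^{\frac{n-1}2}e^{-\mu_0}$.
\end{theorem}

The round cylinder $\mathbb R\times\mathbb S^{n-1}$ shows that the linear rate cannot be improved.

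The proof in \cite{MW1} rests on the logarithmic Sobolev inequality of Carrillo and Ni \cite{CN} and has three parts. First, the volume of unit balls is shown to decay at most exponentially. Next, a differential inequality with delay is iterated to show that the total volume is infinite, a fact that also appears in \cite{Ca}. Finally, an induction over annuli shows that the volume would be finite if the linear bound failed. Munteanu and Wang later extended the linear bound to all spaces satisfying (\ref{C}) in \cite{MW2}. Li and Wang \cite{LW} obtained a constant of the form $c(n)e^{-\mu_0}$ by combining the induction with their uniform Sobolev inequality for shrinking solitons. Their argument, summarized in the survey \cite{CMZ}, again ends by contradicting the infinitude of the volume.

None of these steps is needed here. We obtain Theorem \ref{Volume} by inserting the function $(r-d(p,\cdot))_+$ into the following inequality of isoperimetric type. Note that the weight appears on one side only.

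\begin{theorem}\label{Iso}
Let $(M,g,e^{-f}dv)$ be a complete noncompact smooth metric measure space satisfying (\ref{C}). Then
\begin{equation*}
\int_M\phi\,e^{-f}\leq\sqrt{4\pi}\int_M|\nabla\phi|
\end{equation*}
for every compactly supported Lipschitz function $\phi\geq0$.
\end{theorem}

The model for the proof is the theorem of Calabi \cite{Cl} and Yau \cite{Y} for $Ric\geq0$. There, linear volume growth follows from the existence of a bounded vector field with nonnegative divergence, the gradient of a Busemann function. In our setting, we consider
\begin{equation*}
\beta(x)=\limsup_{z\to\infty}\left(2\sqrt{f(z)}-d(x,z)\right)
\end{equation*}
and show that $\Delta_f\beta\geq-\frac12\beta$. For an explicit function $h$, the vector field $X=h(\beta)e^{-f}\nabla\beta$ then satisfies
\begin{equation*}
|X|\leq\sqrt{4\pi}\quad\text{and}\quad\operatorname{div}X\geq e^{-f},
\end{equation*}
and Theorem \ref{Iso} is the divergence theorem for $X$. Apart from (\ref{sol}) and $S\geq0$, we use only the second variation formula and the standard fact that inequalities in the barrier sense hold in the sense of distributions.

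Several ingredients have precedents. Busemann functions attached to a divergent family of sets, rather than to one ray, go back to Wu \cite{Wu}. The computation of the weighted Laplacian of their barriers is that of Fang, Li and Zhang \cite{FLZ} and Wei and Wylie \cite{WW}. Closest to Lemma \ref{Busemann} below are the comparison results of Munteanu and Wang \cite{MW2}, who analyzed Busemann functions for weights of quadratic growth in order to prove a splitting theorem. Our lemma should be viewed as a variant of these. Testing a Busemann inequality against an increasing function of the Busemann function times a cut-off is also how Shi and Xu \cite{SX} recently proved compactness theorems for solitons under curvature sign conditions. What we add is the observation that $2\sqrt f$ can serve as the normalization of $\beta$, so that $\beta\leq2\sqrt f$, and that this makes $X$ bounded with no assumption on the curvature.

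The paper is organized as follows. Section \ref{Comp} contains the comparison estimate for $\beta$. Theorems \ref{Iso} and \ref{Volume} are proved in Section \ref{Shrinkers}. In Section \ref{Ends}, which is not needed for either theorem, we note that the same argument bounds the volume of every end.

\section{Laplacian comparison theorem}\label{Comp}

Throughout this section, $(M^n,g,e^{-f}dv)$ is complete and noncompact and satisfies (\ref{C}). Let
\begin{equation*}
\rho:=2\sqrt f.
\end{equation*}
Then $|\nabla f|\leq\frac12\rho$. Moreover, $\rho$ is $1$-Lipschitz, being the limit as $\varepsilon\to0$ of the functions $2\sqrt{f+\varepsilon}$, whose gradients have length at most one. Geodesics have unit speed. Along a geodesic $\gamma$ we write $f(s):=f(\gamma(s))$, so that
\begin{equation}\label{ric}
Ric(\gamma',\gamma')\geq\frac12-f''.
\end{equation}

We first recall the growth estimate of Cao and Zhou \cite{CZ}, in the uniform version of Haslhofer and M\"uller \cite{HM}. Their proof is included for completeness.

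\begin{lemma}\label{Growth}
For all $x,y\in M$ we have $d(x,y)\leq\rho(x)+\rho(y)+4n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Growth}]
We may assume $\ell:=d(x,y)>2$. Let $\gamma$ be a minimizing geodesic from $x$ to $y$ and $\eta(s):=\min\{s,1,\ell-s\}$. The second variation formula gives $\int_0^\ell\eta^2Ric(\gamma',\gamma')\,ds\leq2(n-1)$. By (\ref{ric}) and integration by parts,
\begin{equation*}
\frac\ell2-\frac23\leq2(n-1)-2\int_0^\ell\eta\eta'f'\,ds
\leq2(n-1)+\frac{\rho(x)+1}2+\frac{\rho(y)+1}2,
\end{equation*}
since $|f'|\leq\frac12\rho$ and $\eta'$ vanishes on $(1,\ell-1)$. The lemma follows.
\end{proof}

Now define
\begin{equation}\label{beta}
\beta(x):=\limsup_{z\to\infty}\left(\rho(z)-d(x,z)\right).
\end{equation}
By Lemma \ref{Growth} and the Lipschitz bound for $\rho$,
\begin{equation}\label{bounds}
-\rho-4n\leq\beta\leq\rho.
\end{equation}
So $\beta$ is finite, and it is $1$-Lipschitz by the triangle inequality.

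\begin{lemma}\label{Busemann}
We have $|\nabla\beta|=1$ almost everywhere and $\Delta_f\beta\geq-\frac12\beta$ weakly. That is,
\begin{equation}\label{weak}
\int_M\langle\nabla\beta,\nabla\psi\rangle e^{-f}\leq\frac12\int_M\beta\,\psi\,e^{-f}
\end{equation}
for every compactly supported Lipschitz function $\psi\geq0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Busemann}]
Fix $x\in M$ and choose $z_i\to\infty$ with $\rho(z_i)-d(x,z_i)\to\beta(x)$. After passing to a subsequence, minimizing geodesics $\gamma_i$ from $x$ to $z_i$ converge to a ray $\gamma$ starting at $x$. For fixed $t\geq0$ and large $i$,
\begin{equation*}
d(\gamma(t),z_i)\leq d(x,z_i)-t+d(\gamma(t),\gamma_i(t)).
\end{equation*}
Using the sequence $z_i$ in the definition of $\beta(\gamma(t))$, we get
\begin{equation}\label{b1}
\beta(\gamma(t))\geq\beta(x)+t.
\end{equation}
In particular, $|\nabla\beta|(x)=1$ if $\beta$ is differentiable at $x$.

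Let $w(s):=f'(s)-\frac s2$ along $\gamma$. Since $f'\leq\frac12\rho$ and $s=d(x,\gamma(s))$, taking $z=\gamma(s)$ in (\ref{beta}) shows that
\begin{equation}\label{b2}
\limsup_{s\to\infty}w(s)\leq\frac12\limsup_{s\to\infty}\left(\rho(\gamma(s))-s\right)\leq\frac12\beta(x).
\end{equation}

For $T>0$, let $d_T:=d(\cdot,\gamma(T))$. This function is smooth near $x$ because $\gamma$ minimizes beyond $\gamma(T)$. By (\ref{b1}) and the Lipschitz bound for $\beta$, the function
\begin{equation*}
\beta_T:=\beta(x)+T-d_T
\end{equation*}
satisfies $\beta_T\leq\beta$ on $M$, with equality at $x$. We apply the second variation formula to parallel normal fields multiplied by $\eta(s):=1-\frac sT$. As $-Ric(\gamma',\gamma')\leq w'$ by (\ref{ric}), this gives
\begin{align*}
\Delta d_T(x)&\leq\int_0^T\left((n-1)(\eta')^2-\eta^2Ric(\gamma',\gamma')\right)ds\\
&\leq\frac{n-1}T+\int_0^T\eta^2w'\,ds
=\frac{n-1}T-w(0)+\frac2T\int_0^T\eta\,w\,ds.
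\end{align*}
Since $\nabla d_T(x)=-\gamma'(0)$, we have $\Delta_fd_T(x)=\Delta d_T(x)+w(0)$. Therefore,
\begin{equation*}
\Delta_f\beta_T(x)\geq-\frac{n-1}T-\frac2T\int_0^T\eta\,w\,ds.
\end{equation*}
The weight $\frac2T\eta$ has total mass one on $[0,T]$, and its mass on any fixed interval tends to zero as $T\to\infty$. So (\ref{b2}) implies
\begin{equation*}
\liminf_{T\to\infty}\Delta_f\beta_T(x)\geq-\frac12\beta(x).
\end{equation*}

We have shown that $\Delta_f\beta+\frac12\beta\geq0$ in the barrier sense, hence in the viscosity sense. A continuous viscosity subsolution of a linear elliptic equation with smooth coefficients is a subsolution in the sense of distributions; see \cite[Theorem 1]{I}, or \cite[Appendix A]{MMU} for the setting of manifolds. As $\beta$ is Lipschitz, this is (\ref{weak}) for smooth $\psi$. The case of Lipschitz $\psi$ follows by mollification.
\end{proof}

\section{Volume of shrinking Ricci solitons}\label{Shrinkers}

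In this section, we prove the two theorems stated in the introduction. Consider the function
\begin{equation*}
h(t):=e^{t^2/4}\int_{-\infty}^te^{-s^2/4}\,ds=\int_0^\infty e^{ts/2-s^2/4}\,ds.
\end{equation*}
The second expression shows that $h$ is positive and increasing. The first shows that
\begin{equation}\label{h}
h'(t)-\frac t2\,h(t)=1\quad\text{and}\quad h(t)\leq\sqrt{4\pi}\,e^{t^2/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Iso}]
Take $\psi=h(\beta)\phi$ in (\ref{weak}). Since $|\nabla\beta|=1$ almost everywhere, (\ref{h}) gives
\begin{equation}\label{v1}
\begin{split}
\int_M\phi\,e^{-f}&=\int_M\Big(h'(\beta)-\frac\beta2\,h(\beta)\Big)\phi\,e^{-f}\\
&\leq-\int_Mh(\beta)\langle\nabla\beta,\nabla\phi\rangle e^{-f}
\leq\int_M|\nabla\phi|\,h(\beta)\,e^{-f}.
\end{split}
\end{equation}
On the other hand, $\beta\leq\rho$ and $f=\frac14\rho^2$, so
\begin{equation}\label{v2}
h(\beta)\,e^{-f}\leq h(\rho)\,e^{-\rho^2/4}\leq\sqrt{4\pi}.
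\end{equation}
This proves the theorem.
\end{proof}

For any $q\in M$ and $r>0$, the choice $\phi=(r-d(q,\cdot))_+$ yields
\begin{equation}\label{v3}
V(B_q(r))\geq\frac1{\sqrt{4\pi}}\int_M\left(r-d(q,\cdot)\right)_+e^{-f}
\geq\frac r{4\sqrt\pi}\,V_f\left(B_q(r/2)\right).
\end{equation}
This is already linear growth, about any center and on any range $r\geq\delta>0$. Very small radii must of course be excluded when $n\geq2$. It remains to express the constants in terms of $n$ and $\mu_0$.

\begin{proof}[Proof of Theorem \ref{Volume}]
By Lemma \ref{Growth}, $f$ is proper, and by (\ref{sol}), $\Delta_ff=\frac n2-f$. For a regular value $t$ of $f$, the divergence theorem gives
\begin{equation*}
\int_{\{f\leq t\}}\left(\frac n2-f\right)e^{-f}=\int_{\{f=t\}}|\nabla f|\,e^{-f}\geq0.
\end{equation*}
Since $f-\frac n2\geq1$ outside a compact set, letting $t\to\infty$ shows that $V_f(M)<\infty$ and $\int_Mfe^{-f}\leq\frac n2V_f(M)$. By the Cauchy-Schwarz inequality, $\int_M\rho\,e^{-f}\leq\sqrt{2n}\,V_f(M)$. As $p$ is a minimum point of $\rho$, Lemma \ref{Growth} gives $d(p,\cdot)\leq2\rho+4n$. Hence,
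\begin{equation}\label{v4}
\int_Md(p,\cdot)\,e^{-f}\leq\left(2\sqrt{2n}+4n\right)V_f(M)\leq7n\,V_f(M).
\end{equation}
The first inequality in (\ref{v3}) now implies
\begin{equation*}
V(B_p(r))\geq\frac{V_f(M)}{\sqrt{4\pi}}\,(r-7n)=(4\pi)^{\frac{n-1}2}e^{-\mu_0}\,(r-7n),
\end{equation*}
as claimed.
\end{proof}

\section{Ends of shrinking Ricci solitons}\label{Ends}

Recall that an end of $M$ is an unbounded component $E$ of $M\setminus K$, where $K$ is a nonempty compact set. The preceding argument can be carried out on one end at a time.

\begin{theorem}\label{End}
Let $(M^n,g,f)$ and $p$ be as in Theorem \ref{Volume}, and let $E$ be an end of $M$. Then there is a constant $c_E$ such that
\begin{equation*}
V(B_p(r)\cap E)\geq(4\pi)^{\frac{n-1}2}e^{-\mu_0}\,(r-c_E)\quad\text{for all }r>0.
\end{equation*}
\end{theorem}

The coefficient of $r$ is attained by each end of the Gaussian soliton $\mathbb R$.

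\begin{proof}[Proof of Theorem \ref{End}]
Define $\beta_E$ by (\ref{beta}) with $z$ restricted to $E$. Then $\beta_E$ is $1$-Lipschitz and satisfies (\ref{bounds}). The proof of Lemma \ref{Busemann} applies to $\beta_E$, provided that $\gamma(s)\in E$ for large $s$, as is needed in (\ref{b2}). To check this, let $s>\max_Kd(x,\cdot)$. For large $i$, the part of $\gamma_i$ from $\gamma_i(s)$ to $z_i\in E$ avoids $K$, so $\gamma_i(s)\in E$. Since $\gamma(s)\notin K$ and $E$ is closed in $M\setminus K$, we get $\gamma(s)\in E$. Thus (\ref{v1}) and (\ref{v2}) hold for $\beta_E$.

If $x\notin E$ and $z\in E$, a minimizing geodesic from $x$ to $z$ contains a point $y\in K$, and $\rho(z)-d(x,z)\leq\rho(z)-d(y,z)\leq\rho(y)$. Hence $\beta_E\leq a:=\max_K\rho$ on $M\setminus E$. Taking $\phi=(r-d(p,\cdot))_+$ in (\ref{v1}) and using (\ref{v2}) and (\ref{v4}), we conclude that
\begin{equation*}
(r-7n)V_f(M)\leq\int_{B_p(r)}h(\beta_E)\,e^{-f}\leq\sqrt{4\pi}\,V(B_p(r)\cap E)+h(a)V_f(M).
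\end{equation*}
The theorem follows with $c_E=7n+h(a)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cl} E. Calabi, On manifolds with non-negative Ricci curvature II, Notices Amer. Math. Soc. 22 (1975), A205.

\bibitem{Ca} H.-D. Cao, Geometry of complete gradient shrinking Ricci solitons, arXiv:0903.3927.

\bibitem{CZ} H.-D. Cao and D. Zhou, On complete gradient shrinking Ricci solitons, J. Differential Geom. 85 (2010), 175--186.

\bibitem{CN} J. Carrillo and L. Ni, Sharp logarithmic Sobolev inequalities on gradient solitons and applications, Comm. Anal. Geom. 17 (2009), 721--753.

\bibitem{CMZ} P.-Y. Chan, Z. Ma and Y. Zhang, Volume growth estimates of gradient Ricci solitons, arXiv:2202.13302.

\bibitem{Ch} B.-L. Chen, Strong uniqueness of the Ricci flow, J. Differential Geom. 82 (2009), 363--382.

\bibitem{FLZ} F. Fang, X.-D. Li and Z. Zhang, Two generalizations of Cheeger-Gromoll splitting theorem via Bakry-\'Emery Ricci curvature, Ann. Inst. Fourier 59 (2009), 563--573.

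\bibitem{H} R. Hamilton, The formation of singularities in the Ricci flow, Surveys in Differential Geom. 2 (1995), 7--136.

\bibitem{HM} R. Haslhofer and R. M\"uller, A compactness theorem for complete Ricci shrinkers, Geom. Funct. Anal. 21 (2011), 1091--1116.

\bibitem{I} H. Ishii, On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions, Funkcial. Ekvac. 38 (1995), 101--120.

\bibitem{LW} Y. Li and B. Wang, Heat kernel on Ricci shrinkers, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 194.

\bibitem{MMU} C. Mantegazza, G. Mascellani and G. Uraltsev, On the distributional Hessian of the distance function, Pacific J. Math. 270 (2014), 151--166.

\bibitem{MW1} O. Munteanu and J. Wang, Analysis of weighted Laplacian and applications to Ricci solitons, Comm. Anal. Geom. 20 (2012), 55--94; arXiv:1112.3027.

\bibitem{MW2} O. Munteanu and J. Wang, Geometry of manifolds with densities, Adv. Math. 259 (2014), 269--305.

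\bibitem{SX} Y. Shi and Y. Xu, A tensor compactness principle and applications to Ricci solitons, arXiv:2612.12679.

\bibitem{WW} G. Wei and W. Wylie, Comparison geometry for the Bakry-\'Emery Ricci tensor, J. Differential Geom. 83 (2009), 377--405.

\bibitem{Wu} H. Wu, An elementary method in the study of nonnegative curvature, Acta Math. 142 (1979), 57--78.

\bibitem{Y} S.-T. Yau, Some function-theoretic properties of complete Riemannian manifolds and their applications to geometry, Indiana Univ. Math. J. 25 (1976), 659--670.

\end{thebibliography}
\end{document}
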